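\documentclass{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\SN}{sn} \DeclareMathOperator{\CN}{cn}
\DeclareMathOperator{\NS}{ns} \DeclareMathOperator{\CS}{cs}
\DeclareMathOperator{\DS}{ds} \DeclareMathOperator{\NC}{nc}
\DeclareMathOperator{\SC}{sc}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Shortest superposition formulae for solutions of the elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of the elliptic equation $(y')^2=a_0+a_2y^2+a_4y^4$ can be
written in many ways as a sum of solutions of other such equations,
and these forms have often been taken for new solutions. We study all
sums with linearly independent terms, allowing arbitrary moduli, wave
numbers and phases. The terms always have a common period lattice, and
for every possible lattice we find the exact least number of terms. It
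follows that a formula with $n$ terms has degree at most $2^{n-1}$,
which is sharp, and that a given solution has only finitely many forms
with $n$ terms. For $n=2$ there are exactly eleven. We also find the
least number of terms for the Weierstrass function.
\end{abstract}

\section{Introduction}

We consider the elliptic equation
\begin{equation}\label{ell}
(y')^2=a_0+a_2y^2+a_4y^4,\qquad a_0a_4(a_2^2-4a_0a_4)\neq0,
\end{equation}
with complex coefficients. Tables of its solutions are widely used to
construct traveling waves (see, for example, Refs.\cite{Fu1,Fu2}). By a
\emph{solution} we always mean a nonconstant solution of some equation
of this type. Different solutions may belong to different equations.

The following facts are classical \cite{WW}. Every solution is
\begin{equation}\label{sn}
y=A\SN(B(\xi-\xi_0),m),\qquad AB\neq0,\quad m^2\neq0,1 .
\end{equation}
Its poles are simple and form a coset of a lattice $M$. Its periods
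form a sublattice $L$ of index two in $M$. Each $t\in M\setminus L$ is
an antiperiod, that is, $y(\xi+t)=-y(\xi)$.

Liu \cite{Liu} showed case by case that the solutions listed in
Ref.\cite{Fu1} are other representations of known solutions, and he
observed that such representations give identities of elliptic
functions. His example concerns the solution $(1+\SN\xi)/\CN\xi$, which
is the sum of the two solutions $\NC\xi$ and $\SC\xi$. Luo and Pang
\cite{LP} and Sirendaoreji \cite{Sir} proved further lists of
equivalences. Longer sums occur in the linear superposition of Khare
and Sukhatme \cite{KS1}, and they were reduced to single waves by
generalized Landen transformations \cite{RKS,KS2}. These works treat
particular lists and families. They do not determine which
representations can exist.

Here we study this question for all sums. A \emph{representation} of a
solution $y$ is an identity
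\begin{equation}\label{rep}
y=y_1+\cdots+y_n
\end{equation}
with linearly independent solutions $y_j$. Any sum can be brought to
this form by dropping and rescaling terms. We prove that the common
periods of the $y_j$ form a sublattice $I$ of finite index in $L$, and
we call $N=[L:I]$ the \emph{degree} of the representation. Our main
result is an exact formula for the least $n$ belonging to each $I$. It
implies that for every $n$ there is a finite, complete table of the
identities (\ref{rep}), and that the table has the same form for all
moduli.

The result is an elliptic analogue of the theorems of Mann \cite{Mann}
and of Conway and Jones \cite{CJ} on vanishing sums of roots of unity.
The closest earlier inequalities concern coverings. Let
$f(\prod p^{e_p})=\sum e_p(p-1)$ be Mycielski's function. Simpson
\cite{Sim} proved that an irredundant covering of $\mathbb Z$ by
residue classes whose moduli have least common multiple $N$ has at
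least $1+f(N)$ members. Lettl and Sun \cite{LS} proved this bound in
abelian groups when $N$ is the index of one member, and Cremona and
Koymans \cite{CK} gave an inequality of the same kind for coverings of
$\mathbb Z^2$ by sublattices. We need a bound for linear identities in
terms of the intersection of all the lattices. The sharp bound turns
out to differ from $1+f(N)$, and it is false for coverings.

Section 2 contains the theorem, its proof and its consequences for
identities of elliptic functions. Section 3 gives the conclusions.

\section{Superpositions of solutions}

We begin by passing from solutions to their residues. We write $\one_X$
for the indicator function of a set $X\subset\mathbb C$, and
$r(x)=\operatorname{Res}_x y$ for the residue function of $y$. Two
lattices are commensurable if their intersection is a lattice.

\medskip
\textbf{Lemma 1}: \emph{The solutions correspond bijectively to the
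residue functions
\begin{equation}\label{res}
r=c(\one_{a+L}-\one_{a+t+L}),\qquad c\neq0,\quad t\notin L,\quad 2t\in L,
\end{equation}
where $L$ is the period lattice. Solutions and their residue functions
satisfy the same linear relations. In any such relation, the terms
whose lattices lie in one commensurability class have sum zero.}

\textbf{Proof}: By Eq.(\ref{sn}), the residues of a solution have the
form (\ref{res}). Conversely, there is an elliptic function $y$ with
simple poles and residues (\ref{res}). The function $y(\xi+t)+y(\xi)$
has no poles, and we make it zero by adding a constant to $y$. An
elliptic function with two simple poles satisfies $(y')^2=P(y)$ for a
quartic $P$ with distinct roots. Here $P$ is even, since
$-y(\xi)=y(\xi+t)$ satisfies the same equation.

A relation between solutions gives one between residues. Conversely,
suppose that $\sum c_jr_j=0$. The partial sum over one class is
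periodic under a lattice $\Gamma$. If it were nonzero at $a$, the poles
of the other classes would cover $a+\Gamma$. But each of these pole
sets meets $a+\Gamma$ within a straight line, and finitely many lines
cannot cover a lattice. Thus the partial sum is zero, and the
corresponding part of $\sum c_jy_j$ is an elliptic function without
poles, hence a constant. Each $y_j$ is locally integrable and has an
antiperiod, so its mean over a period parallelogram is zero. Therefore
the constant is zero. This also shows that $r$ determines $y$. $\Box$

\medskip
Let $G$ be a finite abelian group with at most two generators. Write
its $p$-primary part as
$\mathbb Z/p^{\alpha_p}\times\mathbb Z/p^{\beta_p}$ with
$\alpha_p\geq\beta_p$, and put
\begin{equation}\label{w}
w(G)=\sum_p\{(p-1)\alpha_p+\kappa_p\beta_p\},\qquad
\kappa_p=\min(2,p-1).
\end{equation}
For a solution $y$ and a sublattice $I\subset L$, put $\varepsilon=0$
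if $y$ has an antiperiod $t$ with $2t\in I$, and $\varepsilon=1$
otherwise.

\medskip
\textbf{Theorem 1}: \emph{Let $y$ be a solution with period lattice $L$.}

(i) \emph{In every representation (\ref{rep}) the common periods of the
terms form a sublattice $I$ of finite index $N$ in $L$, and}
\begin{equation}\label{main}
n\geq 1+w(L/I)+\varepsilon .
\end{equation}

(ii) \emph{Every sublattice $I$ of finite index in $L$ is the common
period lattice of a representation for which equality holds in
(\ref{main}).}

(iii) \emph{If the equations of $y$ and of all the $y_j$ have real
coefficients, then $n\geq1+f(N)+\varepsilon$.}

\medskip
We first list the properties of $w$ that the proof uses. Each summand
of (\ref{w}) is a nonnegative combination of $\alpha_p$ and
$\alpha_p+\beta_p$, which measure the exponent and the order of the
$p$-primary part. Hence, for subgroups $H,H'$ of $G$,
\begin{gather}
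w(H)\leq w(G)\leq w(H)+w(G/H),\label{w1}\\
w(H+H')+w(H\cap H')\leq w(H)+w(H'),\label{w2}\\
w(G)-w(pG)=0,\quad p-1,\quad\text{or}\quad p-1+\kappa_p .\label{w3}
\end{gather}
The values in (\ref{w3}) occur when the $p$-primary part is trivial,
nontrivial cyclic, or noncyclic, respectively. The same properties hold
if we take $\kappa_p=p-1$ for all $p$, in which case $w(G)=f(|G|)$.

A \emph{block} is a function $\phi$ which vanishes outside a lattice
coset $a+M$ and satisfies $\phi(a+x)=c\chi(x)$ for $x\in M$. Here
$c\neq0$, and $\chi:M\to\{\pm1\}$ is a homomorphism, possibly trivial.
The period lattice of $\phi$ is $\ker\chi$. Thus the blocks are the
functions (\ref{res}) and the nonzero multiples of indicators of
cosets. The restriction of $\phi$ to a coset of a commensurable lattice
$\Gamma$ is zero or a block with period lattice $\Gamma\cap\ker\chi$.

\medskip
\textbf{Lemma 2}: \emph{Let $\phi_1,\dots,\phi_k$ be linearly
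independent blocks with period lattices $L_j$. Suppose that
$I=\bigcap L_j$ has finite index in a lattice $\Lambda$.}

(a) \emph{If the blocks vanish outside $\Lambda$ and their sum is
$\one_\Lambda$, then $k\geq1+w(\Lambda/I)$.}

(b) \emph{If their sum is $\Lambda$-periodic and $\Lambda\neq I$, then
at least $1+w(\Lambda/I)$ of them are not $\Lambda$-periodic.}

\emph{If $\Lambda$ and all the $L_j$ are invariant under complex
conjugation, then both statements hold with $\kappa_p=p-1$.}

\textbf{Proof}: We call the last assertion the real version. Put
$E=\{1,\dots,k\}$ and $I_F=\bigcap_{j\in F}L_j$ for $F\subset E$.

Part (a) will be applied in the following way. Suppose that some blocks
add up to a nonzero constant on a coset of a commensurable lattice
$\Gamma$. Restrict them to this coset, and keep a minimal set $F$ whose
span contains the constant. After rescaling and translation, (a) gives
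\begin{equation}\label{cell}
|F|\geq1+w\bigl(\Gamma/(\Gamma\cap I_F)\bigr).
\end{equation}

We use induction on $N=[\Lambda:I]$, the case $N=1$ being trivial.
First we show that (b) follows once (a) is known for indices at most
$N$. The blocks which are not $\Lambda$-periodic have a
$\Lambda$-periodic sum, and it is nonzero by independence. Thus
(\ref{cell}) holds with $\Gamma=\Lambda$ for a set $F$ of such blocks.
Put $\Lambda'=\Lambda\cap I_F\neq\Lambda$. If $\Lambda'=I$, we are
done. Otherwise (b) for $\Lambda'$ gives $1+w(\Lambda'/I)$ further
blocks, and (\ref{w1}) proves (b) for $\Lambda$.

It remains to prove (a) for $N>1$, given (a) and (b) for smaller
indices. By independence, $k\geq2$ and no block is constant on
$\Lambda$. Put $I_\emptyset=\Lambda$, and let $H_F\cong\Lambda/I_F$ be
the group of characters of $\Lambda$ trivial on $I_F$, written
additively. Then $H_{F\cup F'}=H_F+H_{F'}$. Suppose, to the contrary,
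that $k\leq w(H_E)$. We claim that
\begin{equation}\label{sparse}
|F|<w(H_F)\qquad\text{for }\emptyset\neq F\neq E.
\end{equation}
This is clear if $I_F=I$. Otherwise we apply (b) to the lattice
$I_F\neq\Lambda$ and obtain
$k-|F|\geq1+w(I_F/I)\geq1+k-w(H_F)$, as claimed.

Choose a prime $p$ dividing $N$, odd if possible, and put
\[
q=p-1+\kappa_p,\qquad e(F)=|F|-w(pH_F).
\]
By (\ref{w3}) and (\ref{sparse}),
\begin{equation}\label{exc}
e(E)\leq q\leq2p-2,\qquad e(F)<q\quad\text{for }F\neq E.
\end{equation}
Call $F$ \emph{free} if $e(F')\leq0$ for all $F'\subset F$. The
function $F\mapsto w(pH_F)$ is integer valued, increasing, zero on the
empty set, and submodular by (\ref{w2}). For such a function the
theorem of Edmonds and Rota states that the free sets are the
independent sets of a matroid, and that the complement of a basis has
$\max_F e(F)$ elements (see Ref.\cite{Ox}, section 11.1). We call this
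complement a \emph{cobasis}. It has at most $q$ elements.

A circuit is a minimal set $C$ which is not free, so that $e(C)\geq1$.
Submodularity gives
\begin{equation}\label{union}
e(U\cup C)\geq e(U)+1\qquad
\text{if $C$ is a circuit and $U\cap C$ is free.}
\end{equation}
For a basis $\mathcal B$ and $j\notin\mathcal B$, the set
$\mathcal B\cup\{j\}$ contains a unique circuit, the fundamental
circuit of $j$. By (\ref{union}), a union of $s$ fundamental circuits
has $e\geq s$.

Regard $\Lambda/p\Lambda$ as an affine plane over $\mathbb F_p$. The
image $S_j$ of the support of $\phi_j$ is a point, a line or the whole
plane. We call it the \emph{shadow} of $j$. Apply (\ref{cell}) to a
coset $x$ of $p\Lambda$. This is allowed because
$p\Lambda/(p\Lambda\cap I_F)\cong pH_F$ has order less than $N$. We
obtain the following fact.

\smallskip
(A) For each point $x$, the set $\{j:x\in S_j\}$ contains a circuit.
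In particular, the shadows of any cobasis cover the plane.

\smallskip
A point of the shadow of a cobasis element is \emph{private} if it lies
in the shadow of no other element of that cobasis. At a private point
of $j$, the circuit in (A) is the fundamental circuit of $j$. Let $E_0$
be the set of indices whose shadow is the plane, and for a line $\ell$
put $E_\ell=E_0\cup\{j:S_j=\ell\}$. Since two points determine a line,
we have a second fact.

\smallskip
(B) If a cobasis element has a line $\ell$ as its shadow and has two
private points, then its fundamental circuit lies in $E_\ell$.

\medskip
Case 1. $N$ is a power of $2$. The two versions of $w$ agree, so we
need only treat the first. We have $q=2$. By (\ref{sparse}),
$[\Lambda:L_j]\geq4$. Hence the support of $\phi_j$ is a coset of a
proper sublattice whose index is a power of $2$, and $E_0$ is empty.

By (A), a cobasis consists of two elements whose shadows are distinct
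parallel lines. These lines are the cosets of a sublattice $\Gamma$ of
index two. By (B), the blocks in the two fundamental circuits $C_1,C_2$
are supported on the respective cosets. Since $e(C_1\cup C_2)\geq2$,
(\ref{exc}) gives $C_1\cup C_2=E$. Applying (a) on each coset and using
(\ref{w2}), we get
\[
k\geq2+w(\Gamma/I_{C_1})+w(\Gamma/I_{C_2})\geq2+w(\Gamma/I)
=1+w(\Lambda/I),
\]
a contradiction.

\medskip
Case 2. $p$ is odd. Now $S_j$ is a coset of
$(L_j+p\Lambda)/p\Lambda$. Thus $H_{E_0}$ has order prime to $p$, and
$E_0$ is free by (\ref{w3}) and (\ref{sparse}). From here on we use
only bases containing $E_0$, so the shadows of a cobasis are points and
lines.

\smallskip
\emph{Step 1. Every parallel class contains a line $\ell$ for which
$E_\ell$ is free.}

Otherwise choose circuits $C_i\subset E_{\ell_i}$ for the $p$ lines of
a class. Their pairwise intersections lie in $E_0$, and none of them is
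contained in $E_0$. Let $Z$ be the group of order $p$ consisting of the
characters of $\Lambda/p\Lambda$ which are constant on these lines. If
$S_j$ is one of the lines, then $Z$ is the whole $p$-torsion subgroup
of $H_{\{j\}}$. Hence either the $p$-primary part of $H_{\{j\}}$ is
$Z$, or $Z\subset pH_{\{j\}}$.

Suppose that the second alternative occurs in at most one circuit. Let
$F$ be the union of $p-1$ circuits in which it does not occur. Then
$e(F)\geq p-1$ by (\ref{union}), and the $p$-primary part of $H_F$ is
$Z$. By (\ref{w3}) we get $|F|\geq w(H_F)$. Since $F$ is nonempty and
does not contain the remaining circuit, this contradicts
(\ref{sparse}).

Suppose that the second alternative occurs in both $C_1$ and $C_2$.
Then $pH_{C_1}\cap pH_{C_2}$ contains $Z\oplus pH_{C_1\cap C_2}$, whose
second summand has order prime to $p$. By (\ref{w2}),
\[
e(C_1\cup C_2)\geq e(C_1)+e(C_2)-e(C_1\cap C_2)+p-1\geq p+1 .
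\]
Adding the other $p-2$ circuits gives $e\geq2p-1$, contrary to
(\ref{exc}).

\smallskip
\emph{Step 2. The shadows of a cobasis never include a whole parallel
class.}

Suppose that they do, and call the class horizontal. Among the cobases
whose shadows include this class, take one with the fewest elements
whose shadow is a horizontal line. By Step 1 there is a horizontal line
$\ell$ with $E_\ell$ free. At most $q-p\leq p-2$ cobasis elements have
a shadow which is not a horizontal line, so two points of $\ell$ avoid
all these shadows. By (B), at least two cobasis elements must therefore
have shadow $\ell$.

Let $x$ be one of the two points, and let $C$ be a circuit given by
(A) at $x$. Choose $g\in C\setminus E_\ell$. Its shadow contains $x$
and is neither the plane nor a horizontal line. Hence
$g\in\mathcal B\setminus E_0$, where $\mathcal B$ is the basis. In the
matroid, $g$ is spanned by $C\setminus\{g\}$ but not by
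$\mathcal B\setminus\{g\}$. So there is $j\in C\setminus\mathcal B$
for which $(\mathcal B\setminus\{g\})\cup\{j\}$ is a basis. Since
$x\in S_j$, we have $S_j=\ell$. The new cobasis still has all
horizontal lines among its shadows, but it has fewer elements with such
shadows. This is a contradiction.

\smallskip
\emph{Step 3. The real version.}

The induction above used only intersections of invariant lattices and
their multiples by $p$, which are again invariant. Conjugation acts on
$\Lambda/p\Lambda$ with eigenvalues $1$ and $-1$, so a shadow which is
a line has one of two directions. Fix a cobasis. By Step 2, each of the
two directions has a line which is not one of its shadows. These two
lines contain $2p-1$ points, and each shadow of the cobasis covers at
most one of them. This contradicts (A), since $q=2p-2$.

\smallskip
\emph{Step 4. The general version.}

Here $q=p+1$. Fix a cobasis. If its shadows included at most $p-1$
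distinct lines, they would cover at most $p(p-1)+2<p^2$ points. So they
include at least $p$ distinct lines. By Step 2, any $p$ of these lines
are not all parallel, and can be ordered so that each after the first
meets an earlier one. They cover at most $p+(p-1)^2$ points, and so
leave at least $p-1\geq2$ points uncovered.

It follows that the shadows are $p+1$ distinct lines
$\ell_0,\dots,\ell_p$, each with at least two private points. The union
of the fundamental circuits has $e\geq q$, so it is $E$ by
(\ref{exc}). By (B), every shadow $S_j$ is the plane or one of the
$\ell_i$.

Two directions occur, so $I\subset p\Lambda$. Write
$\Lambda/I=G_p\times G'$, where $G_p$ is the $p$-primary part. Then
$G_p/pG_p=\Lambda/p\Lambda$. As $p$ is odd, we have
$\phi_j(u,v)=\one_{X_j}(u)\psi_j(v)$, where $X_j$ is a coset in $G_p$
and $X_j=G_p$ for $j\in E_0$. By independence, there is $v\in G'$ with
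$\gamma=1-\sum_{j\in E_0}\psi_j(v)\neq0$. Fix this $v$ and average the
identity $\sum\phi_j=1$ over each coset of $pG_p$. The average of
$\one_{X_j}$ is a constant multiple of $\one_{S_j}$, so
\[
\gamma_0\one_{\ell_0}+\cdots+\gamma_p\one_{\ell_p}=\gamma
\]
on the plane, for some constants $\gamma_i$. The private points give
$\gamma_i=\gamma$ for all $i$. A point lying on $s\geq2$ of the lines
then gives $s\gamma=\gamma$, a contradiction. $\Box$

\medskip
\textbf{Proof of Theorem 1}: (i) By Lemma 1 and independence, all the
period lattices $L_j$ are commensurable with $L$. Hence $I$ has finite
index in $L$. We may assume that $y$ has residue $1$ at $0$. Its
residue function is then the character $\chi$ of $M$ with kernel $L$,
and
\[
\sum_j\chi r_j=1\qquad\text{on }M .
\]
Each nonzero term is a block, whose period lattice $\tilde L_j\subset M$
satisfies $\tilde L_j\cap L=L_j\cap L$. By (\ref{cell}), there is a set
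$F$ of indices with
\begin{equation}\label{first}
|F|\geq1+w(M/\tilde\Lambda),\qquad
\tilde\Lambda=\bigcap_{j\in F}\tilde L_j .
\end{equation}
Put $\Lambda=\tilde\Lambda\cap L\supset I$. Since $L/\Lambda$ embeds in
$M/\tilde\Lambda$, we have $|F|\geq1+w(L/\Lambda)$.

If $\Lambda\neq I$, Lemma 2(b) gives $1+w(\Lambda/I)$ terms outside
$F$, so $n\geq2+w(L/I)$. If $\Lambda=I$ and $\varepsilon=0$, there is
nothing more to prove. Let $\Lambda=I$ and $\varepsilon=1$. An element
$t\in\tilde\Lambda\setminus L$ would be an antiperiod with $2t\in I$,
so $\tilde\Lambda=I$. Now (\ref{first}) gives
$n\geq1+w(M/I)=2+w(L/I)$.

\smallskip
(iii) If the coefficients are real, $\overline{y(\bar\xi)}$ solves the
same equation as $y$ and is a translate of $y$. So $L$ and $M$ are
invariant under conjugation. The same holds for the lattices of the
$y_j$, and hence for the $\tilde L_j$. We repeat the proof of (i) with
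the real version of Lemma 2.

\smallskip
(ii) We use two identities. If $\Gamma'$ has prime index $p$ in
$\Gamma$, and $\Gamma_0,\dots,\Gamma_p$ are all the sublattices of
index $p$, then
\begin{equation}\label{moves}
\one_\Gamma=\sum_{x\in\Gamma/\Gamma'}\one_{x+\Gamma'},\qquad\qquad
\one_\Gamma=\sum_{i=0}^p\one_{\Gamma_i}-p\one_{p\Gamma}.
\end{equation}
Join $L$ to $I$ by a descending chain of lattices. For each odd $p$
take $\beta_p$ steps $\Gamma\to p\Gamma$, and complete the chain by
steps of prime index. Start with $\one_L$, and at each step replace the
indicator of the current lattice by the corresponding right side of
(\ref{moves}).

The new terms are independent and supported on $\Gamma$, while the old
ones are $\Gamma$-periodic. A $\Gamma$-periodic combination of the new
terms is a multiple of $\one_\Gamma$, so independence is preserved. A
step of prime index adds $p-1$ terms, and a step $\Gamma\to p\Gamma$
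adds $p+1$. We obtain
\begin{equation}\label{plain}
\one_L=\sum_{j=1}^{1+w(L/I)}c_j\one_{X_j},\qquad c_j\neq0,
\end{equation}
with independent terms. The $X_j\subset L$ are cosets of lattices
containing $I$, and one of them is $I$ itself.

\smallskip
Case 1. $\varepsilon=0$. Take an antiperiod $t$ with $2t\in I$. Then
\begin{equation}\label{anti}
\one_L-\one_{t+L}=\sum_jc_j(\one_{X_j}-\one_{t+X_j}).
\end{equation}
The terms have the form (\ref{res}), and their restrictions to $L$ are
independent. Lemma 1 gives the required representation.

\smallskip
Case 2. $\varepsilon=1$. We first find a lattice
$\Lambda=\langle v_1,v_2\rangle\subset L$ such that
\begin{equation}\label{basis}
t=(v_1+v_2)/2\ \text{ is an antiperiod},\qquad
I=\langle2^\mu v_1,2^\nu v_2\rangle .
\end{equation}
Let $\Lambda_0/I$ be the $2$-primary part of $L/I$. Choose a basis
$b_1,b_2$ of $\Lambda_0$ with
$I=\langle2^\beta b_1,2^\alpha b_2\rangle$ and $\beta\leq\alpha$.
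Multiplying an antiperiod by an odd integer and reducing it modulo
$\Lambda_0$, we get an antiperiod $t$ with $2t$ equal to $b_1+b_2$,
$b_2$ or $b_1$. In these three cases we take for $(v_1,v_2)$,
respectively,
\[
(b_1,\ b_2),\qquad(b_1,\ b_2-b_1),\qquad
(b_1-2^{\alpha-\beta}b_2,\ 2^{\alpha-\beta}b_2).
\]
Then (\ref{basis}) holds, with $(\mu,\nu)=(\beta,\alpha)$ in the first
two cases and $\mu=\nu=\beta$ in the third. In each case
$w(L/I)=w(L/\Lambda)+\mu+\nu$.

Apply Case 1 to the sublattice $\Lambda$. One term of the resulting
representation is a multiple of
\begin{equation}\label{split}
\one_\Lambda-\one_{t+\Lambda}
=(\one_\Lambda-\one_{v_1/2+\Lambda})
+(\one_{v_1/2+\Lambda}-\one_{t+\Lambda}).
\end{equation}
The two brackets have antiperiods $v_1/2$ and $v_2/2$. Expand them by
Case 1, using the sublattices $\langle v_1,2^\nu v_2\rangle$ and
$\langle2^\mu v_1,v_2\rangle$ respectively. The common period lattice
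is now $I$, and the number of terms is
\[
w(L/\Lambda)+(1+\nu)+(1+\mu)=2+w(L/I).
\]

To check independence, consider a vanishing combination of all the
terms. The part formed by the new terms is $\Lambda$-periodic and
changes sign under the shift $t$, because the old terms have these
properties. Restriction to $\Lambda$ shows that the terms from the
first bracket all have the same coefficient. Restriction to $t+\Lambda$
shows the same for the second bracket. The change of sign makes the two
coefficients equal. Thus this part is a multiple of the expansion of
(\ref{split}), and independence of the representation for $\Lambda$
forces all coefficients to vanish. $\Box$

\medskip
As an example, let $y=\NS(\xi,m)$ and $I=pL$ with $p$ an odd prime.
The second identity in (\ref{moves}) gives
\begin{equation}\label{hecke}
\NS(\xi,m)=\sum_{i=0}^pB_i\NS(B_i\xi,m_i)-\NS(\xi/p,m).
\end{equation}
Here the $i$-th term of the sum keeps the poles and residues of $y$ on
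the $i$-th sublattice of index $p$ in $M$. This is a trace relation of
the kind familiar from Hecke operators. Theorem 1 shows that its $p+2$
terms are the fewest possible for this lattice, and that equations with
real coefficients require at least $2p-1$ terms.

\medskip
\textbf{Corollary 1}: \emph{A representation with $n$ terms has degree
at most $2^{n-1}$, and every solution attains this bound for every $n$.
A given solution has finitely many representations with $n$ terms, and
their number does not depend on the solution.}

\textbf{Proof}: We have $p\leq2^{p-1}$ and $p^2\leq2^{p-1+\kappa_p}$.
Hence $N\leq2^{w(L/I)}\leq2^{n-1}$. Write $M=\langle t,v\rangle$ and
$L=\langle2t,v\rangle$. Theorem 1(ii) with
$I=\langle2t,2^{n-1}v\rangle$ gives equality.

The bound leaves finitely many $I$. Solving Eq.(\ref{rep}) for $y_j$
gives a representation of $y_j$ with the same $I$, so
$[L_j:I]\leq2^{n-1}$. This leaves finitely many period lattices $L_j$
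and pole lattices $M_j$. Each $r_j$ is supported in one coset of the
lattice $M+\sum M_j$. By independence, it is the coset containing the
poles of $y$. Hence there are finitely many choices for each $r_j$ up
to a factor, and Eq.(\ref{rep}) determines the factors.

Finally, the residue functions of any two solutions differ by a factor
and a real affine map of the plane. Such a map preserves the form
(\ref{res}) and all linear relations. $\Box$

\medskip
Thus no special modulus has additional identities, and the table for
each $n$ is found by a finite computation in rational linear algebra.
We give the table for $n=2$. Put $u_1=\NS\xi$, $u_2=\CS\xi$ and
$u_3=\DS\xi$.

\medskip
\textbf{Corollary 2}: \emph{Up to the order of the terms, every
solution has exactly eleven representations with two terms. After
rescaling and an affine change of $\xi$, the solution is $u_1$ for one
modulus and $u_1+u_2$ for another. The representations are the six
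\begin{equation}\label{six}
u_1=\tfrac12(u_1+u_i)+\tfrac12(u_1-u_i)=(u_1\pm u_i)\mp u_i,\qquad i=2,3,
\end{equation}
and the five}
\begin{equation}\label{five}
\begin{split}
u_1+u_2&=(u_1)+(u_2)=2u_1-(u_1-u_2)=2u_2+(u_1-u_2)\\
&=(u_1\pm u_3)+(u_2\mp u_3).
\end{split}
\end{equation}

\textbf{Proof}: Write the relation between the residues as
$r_0+r_1+r_2=0$. Let $X_i$ be the support of $r_i$, a coset of $M_i$.
Each $X_i$ lies in the union of the other two. If a coset is the union
of two proper subcosets, these are the two cosets of one sublattice of
index two. We claim that, for some lattice $\Lambda$, the $r_i$ are
$2\Lambda$-periodic and supported on a single coset of $\Lambda$.

Case 1. Two supports coincide. Their lattice serves as $\Lambda$.

Case 2. The supports are distinct and one contains another, say
$X_0\subset X_1$. Then $X_0$ and $X_2$ are complementary halves of
$X_1$, and $r_0,r_2$ are the restrictions of $-r_1$ to them. Take
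$\Lambda=M_1$.

Case 3. No support contains another. The three pairwise intersections
are then disjoint cosets of one lattice $\Gamma$, and the $M_i$ are
distinct lattices containing $\Gamma$ with index two. The sign
characters of the $r_i$ agree on $\Gamma$. If their restriction to
$\Gamma$ were nontrivial, its kernel would equal $2M_i$ for each $i$,
which is impossible. So we can take $\Lambda=\Gamma/2$.

This proves the claim. Normalize the coset of $\Lambda$ to be the
common pole lattice of the $u_i$. Their residues are the three
nontrivial characters of $\Lambda/2\Lambda$. Up to factors, the
functions (\ref{res}) on these four points are the three characters and
the six differences of two point masses. They correspond to the nine
solutions $u_i$ and $u_i\pm u_j$, $i<j$.

Since $2\Lambda\subset L\subset M\subset\Lambda$, either $\Lambda=M$
or $\Lambda=L/2$. We can then normalize $y$ to $u_1$ or to $u_1+u_2$,
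respectively. Comparing the coefficients of the independent functions
$u_i$ gives exactly (\ref{six}) and (\ref{five}). A term common to both
lists would be $L$-periodic with poles among those of $y$, hence a
multiple of $y$. So the lists are disjoint. $\Box$

\medskip
The form $\NC\xi+\SC\xi$ discussed in Ref.\cite{Liu} is, after
normalization, the first entry of (\ref{five}). Lemma 2 also applies to
elliptic functions of any order.

\medskip
\textbf{Theorem 2}: \emph{Let $h=h_1+\cdots+h_n$, where $h$ and the
$h_j$ are elliptic functions and no nonempty partial sum of the $h_j$
is constant. Let $h_j$ have $s_j$ distinct poles modulo its own period
lattice. Then the common periods of the $h_j$ form a sublattice $I$ of
finite index in the period lattice $L$ of $h$, and
\[
s_1+\cdots+s_n\geq1+w(L/I).
\]
For $h=\wp(\xi;L)$ and every $I$, equality is attained with terms of
the form $c_j\wp(\xi-\xi_j;L_j)+d_j$, for which $s_j=1$.}

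\textbf{Proof}: Apply the argument of Lemma 1 to each coefficient of
the principal parts. The terms in a commensurability class other than
that of $L$ would have a constant sum. Hence $I$ has finite index. We
may assume that $I\neq L$.

Let $\Gamma$ be a lattice with $I\subsetneq\Gamma\subset L$. The terms
which are not $\Gamma$-periodic have a nonconstant $\Gamma$-periodic
sum, which has a pole $a$. For some $l\geq1$, the coefficient of
$(\xi-x)^{-l}$ in this sum is a nonzero constant as $x$ runs over
$a+\Gamma$. The contribution of $h_j$ is a combination of at most $s_j$
indicators of cosets of $\Gamma\cap L_j$. By (\ref{cell}), there is a
set $F$ of these terms with
\[
\sum_{j\in F}s_j\geq1+w(\Gamma/\Gamma'),\qquad
\Gamma'=\Gamma\cap\bigcap_{j\in F}L_j\neq\Gamma .
\]
Start with $\Gamma=L$ and repeat until $I$ is reached. The sets $F$ are
disjoint, so (\ref{w1}) gives the inequality.

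For equality, write $X_j=\xi_j+L_j$ in Eq.(\ref{plain}). Then
$\sum c_j\wp(\xi-\xi_j;L_j)$ has the same principal parts as
$\wp(\xi;L)$, so the two differ by a constant. No partial sum is
constant, because the terms of (\ref{plain}) are independent. $\Box$

\medskip
\textbf{Remark 1}. Products of solutions are also covered. By
Eq.(\ref{sn}), the zeros of $y$ are its poles shifted by a half period
of $M$, and this shift takes $y$ to a constant multiple of $1/y$. So
$y'/y$ is a solution with period lattice $M$. Suppose that
$y^{k}=c\,y_1^{k_1}\cdots y_n^{k_n}$ with nonzero integer exponents,
and that no nontrivial monomial in the $y_j$ is constant. The residue
functions of the $y_j'/y_j$ are integer valued and independent over
$\mathbb Q$, hence over $\mathbb C$. Thus Theorem 1 applies to the
logarithmic derivative. In particular, $[M:\bigcap M_j]\leq2^{n-1}$.

\textbf{Remark 2}. Lemma 2(a) fails if we assume only that the supports
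form an irredundant covering. For odd $p$, the $p+1$ sublattices of
index $p$ form such a covering of $\Lambda$ (see Ref.\cite{LS}), while
$1+w(\Lambda/p\Lambda)=p+2$. The averaging in Step 4 excludes this
configuration.

\section{Conclusions}

For every solution of the elliptic equation and every sublattice $I$ of
its periods, the shortest superposition with common period lattice $I$
has exactly $1+w(L/I)+\varepsilon$ terms. As a result, the forms of a
solution with a given number of terms make up a finite table which does
not depend on the modulus, and the table for two terms has eleven
entries. For the elliptic equation with a cubic right side, Theorem 2
gives the exact minimum $1+w(L/I)$. For a quartic containing odd powers
of $y$ it gives $2n\geq1+w(L/I)$, and we have not determined the exact
minimum in that case.

\begin{thebibliography}{99}
\bibitem{Fu1}Fu Z T, Liu S D and Liu S K. \emph{Commun. Theor. Phys}.
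45(2006)55.
\bibitem{Fu2}Fu Z T, Zhang L, Liu S D and Liu S K. \emph{Phys. Lett. A}.
325(2004)363.
\bibitem{WW}Whittaker E T and Watson G N. A course of modern analysis,
4th ed. Cambridge University Press, 1927.
\bibitem{Liu}Liu C S. Some notes on elliptic equation method.
arXiv:1105.6175.
\bibitem{LP}Luo D H and Pang C Q. Equivalent of the elliptic function
solutions of nonlinear differential equations. arXiv:1601.03245.
\bibitem{Sir}Sirendaoreji. On classification of the solutions for
general elliptic equation. arXiv:1811.10994.
\bibitem{KS1}Khare A and Sukhatme U. \emph{Phys. Rev. Lett}.
88(2002)244101.
\bibitem{RKS}Reinhardt W, Khare A and Sukhatme U. Relating linearly
superposed periodic solutions of nonlinear equations to one soliton
solutions. arXiv:math-ph/0212069.
\bibitem{KS2}Khare A and Sukhatme U. Generalized Landen transformation
formulas for Jacobi elliptic functions. arXiv:math-ph/0312074.
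\bibitem{Mann}Mann H B. \emph{Mathematika}. 12(1965)107.
\bibitem{CJ}Conway J H and Jones A J. \emph{Acta Arith}. 30(1976)229.
\bibitem{Sim}Simpson R J. \emph{Acta Arith}. 45(1985)145.
\bibitem{LS}Lettl G and Sun Z W. \emph{Acta Arith}. 131(2008)341.
\bibitem{CK}Cremona J E and Koymans P. Lattice coverings and
homogeneous covering congruences. arXiv:2601.03212.
\bibitem{Ox}Oxley J. Matroid theory, 2nd ed. Oxford University Press,
2011.
\end{thebibliography}
\end{document}
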